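# Resolutions on the building for every endo-parameter of $\mathrm{GL}_m(D)$ and of $p$-adic classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broussous and Schneider attached a coefficient system on the building to each complex representation in the Bernstein block of a simple type of $\mathrm{GL}_N(F)$. They proved that its chain complex is a resolution for discrete series, and Navarro proved this for admissible representations. We construct such a resolution for every smooth representation of $\mathrm{GL}_m(D)$, and of every classical or quaternionic classical group with $p$ odd, over any $\mathbb Z[1/p,\mu_{p^\infty}]$-algebra. No tameness is assumed. We deduce an Euler–Poincaré formula for the projector onto an endo-parameter, a formula for elliptic character values, and explicit pseudo-coefficients for all discrete series of these groups.

## 1. Introduction

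Let $F$ be a non-archimedean local field of residue characteristic $p$. Put $R_0=\mathbb Z[1/p,\mu_{p^\infty}]\subset\mathbb C$.

### 1.1. Previous results

Schneider and Stuhler [SS] resolved smooth representations by coefficient systems on the Bruhat–Tits building, made of vectors fixed by congruence subgroups. Meyer and Solleveld [MS] extended this to consistent systems of idempotents and to convex subcomplexes. In positive depth the Schneider–Stuhler coefficients are hard to compute, so one wants resolutions built from type theory. The best results I know are the following.

* Broussous and Schneider [BS] used simple characters to define a coefficient system for each complex representation in the block of a simple type of $\mathrm{GL}_N(F)$. They conjectured that its chain complex is a resolution. They proved this for discrete series [BS, (XI.2.7)], and deduced pseudo-coefficients and a character formula.
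* Navarro [N] proved the conjecture for all admissible representations in these blocks.
* Dat and Fintzen [DF] constructed analogous idempotents and coefficient systems over $\overline{\mathbb Z}[1/p]$ from Yu's tame characters, under hypotheses on $p$. For $\mathrm{GL}_N$ with $p\nmid N$ this construction recovers that of [BS]; see [N, §4]. I claim no novelty for the tame data covered by [DF].
* Helm, Kurinczuk, Skodlerack and Stevens [HKSS] decomposed the category of smooth representations of the groups below by endo-parameter, and constructed projective generators of the factors.
* Euler–Poincaré formulas are known for the depth projectors [BKV], and for refinements defined by Moy–Prasad quotients [BCM], [MoS].

### 1.2. New results

Let $G$ be one of the following groups.

**(I)** $\mathrm{GL}_m(D)$, with $D$ a central division algebra over $F$ and $p$ arbitrary.

**(II)** A symplectic, special orthogonal or unitary group, or a quaternionic inner form of one, with $p\neq2$. The split group $\mathrm{SO}_2=\mathrm{GL}_1$ is counted under (I).

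Let $Z$ be the centre of $G$ and $X$ its reduced building. An *endo-parameter* $\mathfrak t$ is an intertwining class of (full) semisimple characters of $G$. For a smooth representation $V$ over an $R_0$-algebra, let $V_{\mathfrak t}$ be the sum of the eigenspaces $V^\theta$ with $\theta\in\mathfrak t$. By [HKSS], $V=\bigoplus_{\mathfrak t}V_{\mathfrak t}$.

Fix a character in $\mathfrak t$, attached to a semisimple stratum $[\Lambda,n,0,\beta]$. Let $G'$ be the centralizer of $\beta$, and let $Y\subset X$ be the image of the extended building of $G'$. Choose a $G$-invariant subdivision of $X$, with rational vertices, in which $Y$ is a subcomplex. Such subdivisions exist (§5.1).

For a cell $\sigma\subset Y$, transfer to the barycentre of $\sigma$ gives the usual groups $H^1_\sigma\subset J^1_\sigma$ and a semisimple character $\theta_\sigma$ of $H^1_\sigma$. Let $G'_\sigma$ be the stabilizer of $\sigma$ in $G'$, and let $\mathrm{or}_\sigma\cong\mathbb Z$ be the orientation module. Put
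$$\mathbf J_\sigma=G'_\sigma J^1_\sigma,\qquad M_\sigma(V)=V^{\theta_\sigma}\otimes\mathrm{or}_\sigma .$$
Let $\mathcal F$ be a set of representatives for the finitely many $G'$-orbits of cells of $Y$.

For any cell $\tau$ of $X$, let $e_\tau$ be the sum of the distinct idempotents $g\,e_{\theta_\sigma}g^{-1}$ with $\sigma\subset Y$, $g\in G$ and $g\sigma=\tau$. Here $e_\theta$ is the projector onto the $\theta$-eigenspace.

**Theorem A.** *Let $R$ be a commutative $R_0$-algebra and $V$ any smooth $R$-representation of $G$.*

1. *The modules $e_\tau V$ form a $G$-equivariant coefficient system on $X$. Its chain complex gives an exact sequence, functorial in $V$,*
$$0\to C_{\dim Y}\to\cdots\to C_0\to V_{\mathfrak t}\to0,\qquad C_q=\bigoplus_{\sigma\in\mathcal F,\ \dim\sigma=q}\operatorname{c-Ind}_{\mathbf J_\sigma}^G M_\sigma(V).$$
*On any convex subcomplex $\Sigma\subset X$, the chain complex resolves $\sum_{\tau\subset\Sigma}e_\tau V$.*
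2. *For $v\in V$ and every sufficiently large finite convex subcomplex $\Sigma$, the component of $v$ in $V_{\mathfrak t}$ is $\sum_{\tau\subset\Sigma}(-1)^{\dim\tau}e_\tau v$.*
3. *Suppose that $V$ has central character $\chi$, and that $R$ is a field in which the indices $[\mathbf J_\sigma:ZJ^1_\sigma]$ are invertible. Then the $C_q$ are projective among smooth representations with central character $\chi$.*

Summing over $\mathfrak t$ resolves every smooth representation. Compared with [BS] and [N], the theorem covers all blocks, inner forms, classical groups, and integral and modular coefficients. Compared with [DF], it covers wildly ramified data for these groups. The original conjecture is a special case.

**Corollary B.** *The Broussous–Schneider complex [BS, (IX.1)] is exact for every smooth representation in the block of a simple type of $\mathrm{GL}_N(F)$. If the representation has a central character, the complex is a projective resolution among representations with that central character.*

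For $V$ complex and admissible, let $\chi_\sigma$ be the character of $\mathbf J_\sigma$ on $M_\sigma(V)$, extended by zero to $G$.

**Theorem C.** *Let $V=V_{\mathfrak t}$ be an admissible complex representation. (Every irreducible representation satisfies this for one $\mathfrak t$.)*

1. *Near a regular elliptic element $\gamma$, the character of $V$ is constant and is given by the finite sum*
$$\Theta_V(\gamma)=\sum_{\sigma\in\mathcal F}(-1)^{\dim\sigma}\sum_{g\in G/\mathbf J_\sigma}\chi_\sigma(g^{-1}\gamma g).$$
2. *If $V$ is an irreducible discrete series representation, then*
$$f_V(g)=\sum_{\sigma\in\mathcal F}(-1)^{\dim\sigma}\operatorname{vol}(\mathbf J_\sigma/Z)^{-1}\chi_\sigma(g^{-1})$$
*is a pseudo-coefficient of $V$.*

The use of idempotents, the alternating sum in Theorem A(2), and the trace argument for Theorem C(1) follow [MS]. Summing over conjugate characters follows [BS] and [DF]. There are two main new steps. Section 3 proves an acyclicity criterion for arbitrary subdivisions, by induction on the distance to a point. Section 4 shows that the criterion follows from an intertwining formula together with multiplicity one. As a result we need no $\beta$-extensions, covers or Hecke algebra isomorphisms.

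## 2. Preliminaries

In §§2–4, $G$ is the group of rational points of any connected reductive group over $F$, with centre $Z$ and reduced building $X$.

### 2.1. Cells

A *subdivision* of $X$ is a $G$-invariant partition of the facets, each into finitely many relatively open convex polytopes called *cells*, such that every face of a cell is a cell. Fix one. Write $\sigma\le\tau$ if $\sigma\subset\bar\tau$. A *subcomplex* is a closed union of cells. An object indexed by a cell is also indexed by the points of that cell.

For $x\ne y$, let $x*y$ be the cell containing the points of $(x,y]$ close to $x$. Let $x*x$ be the cell of $x$.

Write $B(o,r)$ and $\bar B(o,r)$ for open and closed balls. We use the following facts, the last two because $X$ is CAT(0).

* If $x\in\bar\tau$ and $y\in\tau$, then $(x,y]\subset\tau$.
* A compact convex set has a unique point nearest to a given point.
* If $x\neq y$ lie in $\bar B(o,r)$, then the open segment $(x,y)$ lies in $B(o,r)$.

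We also use invariance under subdivision. Suppose that a cell complex carrying a coefficient system is subdivided, and that each new cell receives the coefficient group of the old cell containing it. Then the subdivision map of chain complexes is a quasi-isomorphism. Indeed, filter both complexes by the old skeleta. On either side, an old $q$-cell contributes to the homology of the graded complex exactly its coefficient group, in degree $q$.

### 2.2. Parahoric subgroups

Let $P_x$ be the parahoric subgroup at $x$ and $U_x$ its pro-$p$ radical. Both depend only on the facet of $x$. The following facts are standard; see [KP].

**(B1)** If $x$ lies in the closure of the facet of $z$, then $U_x\subset U_z\subset P_z\subset P_x$. In particular $U_x$ fixes a neighbourhood of $x$.

**(B2)** If $z\in(x,y]$ is close to $x$, then $P_z=U_x(P_x\cap P_y)$ and $U_z=U_x(P_x\cap U_y)$.

**(B3)** An element of a parahoric subgroup that fixes $y$ lies in $P_y$. The group $P_y$ is transitive on the apartments containing $y$.

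**(B4)** If $z\in[x,y]$, then $U_x\cap U_y\subset U_z$.

Statement (B2) is read off from the affine roots of an apartment containing $x$ and $y$. The image of $P_x\cap P_y$ in $P_x/U_x$ is the parabolic subgroup $P_z/U_x$, and the image of $P_x\cap U_y$ is its unipotent radical. Statement (B4) follows from (B2) and (B3), since opposite unipotent radicals in $P_z/U_z$ meet trivially.

**(B5)** Every bounded set lies in a finite convex subcomplex that is stable under the stabilizer $G_x$ of a given point $x$.

To see this, take the fixed set $X^K$ of a small open subgroup $K\subset U_x$ that is normal in $G_x$. It is convex, and it is a subcomplex by (B3). If it were unbounded it would contain a ray, and the open group $K$ would lie in a proper parabolic subgroup.

### 2.3. Idempotents

Let $\mathcal H_{R_0}\subset\mathcal H_{\mathbb C}$ be the Hecke algebras of $G$, for a Haar measure giving volume $1$ to some open pro-$p$ subgroup. An irreducible complex representation $\rho$ of an open pro-$p$ subgroup $K$ defines the idempotent
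$$e_\rho(k)=\operatorname{vol}(K)^{-1}\dim\rho\cdot\operatorname{tr}\rho(k^{-1})\qquad(k\in K).$$
It lies in $\mathcal H_{R_0}$. So an identity between such idempotents may be proved over $\mathbb C$, and it then holds on every smooth representation over every $R_0$-algebra.

For finite-dimensional complex representations $\rho,\rho'$ of compact open subgroups $K,K'$, put
$$\langle\rho,\rho'\rangle=\dim\operatorname{Hom}_{K\cap K'}(\rho,\rho').$$
This is symmetric in $\rho$ and $\rho'$. Write ${}^g\rho$ for the conjugate representation of $gKg^{-1}$. For irreducible $\rho,\rho'$,
$$e_\rho e_{\rho'}\neq0\ \Longrightarrow\ \langle\rho,\rho'\rangle\ne0,\tag{2.1}$$
because multiplication by $e_\rho$ is a $K\cap K'$-equivariant map $e_{\rho'}\mathcal H_{\mathbb C}\to e_\rho\mathcal H_{\mathbb C}$.

**Lemma 2.1.** *Let $\xi\in\operatorname{Irr}(U_x)$, $\zeta\in\operatorname{Irr}(U_y)$ and $z\in x*y$. Then*
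$$\langle\xi,\zeta\rangle=\sum_{\omega\in\operatorname{Irr}(U_z)}\langle\xi,\omega\rangle\langle\omega,\zeta\rangle .$$

*Proof.* The right side is $\langle\operatorname{Ind}_{U_x}^{U_z}\xi,\zeta\rangle$. By (B2), $U_z=U_x(U_z\cap U_y)$. So by Mackey's formula, the restriction of $\operatorname{Ind}_{U_x}^{U_z}\xi$ to $U_z\cap U_y$ is induced from $\xi|_{U_x\cap U_y}$. Now apply Frobenius reciprocity. ∎

## 3. An acyclicity criterion

Let $V$ be an abelian group and $(e_\sigma)$ a family of idempotent endomorphisms of $V$, indexed by the cells. Put $V_\sigma=e_\sigma V$, and assume:

**(C1)** $V_\tau\subset V_\sigma$ whenever $\sigma\le\tau$.

**(C2)** $e_xV_y\subset V_{x*y}$ for all $x,y\in X$.

By (C1), each subcomplex $\Sigma$ has a cellular chain complex
$$C_q(\Sigma,V)=\bigoplus_{\sigma\subset\Sigma,\ \dim\sigma=q}V_\sigma\otimes\mathrm{or}_\sigma ,$$
augmented by summation to $V_\Sigma=\sum_{\sigma\subset\Sigma}V_\sigma$.

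**Theorem 3.1.** *If $\Sigma$ is convex, then $C_\bullet(\Sigma,V)$ is a resolution of $V_\Sigma$.*

*Proof.* For any set $S$ of cells, put $V_S=\sum_{\sigma\in S}V_\sigma$ and
$$K_q(S)=\bigoplus_{\sigma_0<\dots<\sigma_q\text{ in }S}V_{\sigma_q},$$
with the simplicial boundary map. Call $S$ *good* if $K(S)\to V_S$ is a resolution. The empty set is good. For $\Omega\subset X$, let $S(\Omega)$ be the set of cells meeting $\Omega$.

The complex $K(S(\Sigma))$ is the chain complex of the barycentric subdivision of $\Sigma$. It is the increasing union of the complexes $K(S(\Sigma\cap\bar B(o,n)))$. So it suffices to prove that $S=S(\Omega)$ is good for every nonempty compact convex set $\Omega$. We use induction on the cardinality of $S$.

Fix $o\in\Omega$. For $\sigma\in S$, let $p_\sigma$ be the point of $\bar\sigma\cap\Omega$ nearest to $o$, and put $r_\sigma=d(o,p_\sigma)$. Let $r=\max_{\sigma\in S} r_\sigma$ and
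$$S_0=S(\Omega\cap B(o,r))\ \subset\ S_1=S(\Omega\cap\bar B(o,r))\ \subset\ S.$$
Since $\sigma\cap\Omega$ is dense in $\bar\sigma\cap\Omega$, we have $S_0=\{\sigma\in S:r_\sigma<r\}$. In particular $S_0\ne S$.

If $\tau\in S\setminus S_0$, then $\bar\tau\cap\Omega\cap\bar B(o,r)=\{p_\tau\}$. Therefore:

$(*)$ For $\tau\in S\setminus S_0$, exactly one cell of $S_1$ is $\le\tau$, namely the cell of $p_\tau$.

*Step 1: reduction to $S_1$.* Remove the cells of $S\setminus S_1$ one at a time, in order of increasing dimension. When $\tau$ is removed, $(*)$ shows that exactly one remaining cell $\sigma$ satisfies $\sigma<\tau$. The corresponding quotient complex consists of the chains $(\tau<\cdots)$ and $(\sigma<\tau<\cdots)$. Deleting $\sigma$ matches these chains and preserves their coefficient groups. So the quotient is the cone of an isomorphism, and is acyclic. Also $V_\tau\subset V_\sigma$. Hence $S$ is good if $S_1$ is.

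*Step 2: the homology of $K(S_1)$.* Put $T=S_1\setminus S_0$. By $(*)$, each $\sigma\in T$ contains $p_\sigma$ and is minimal in $S_1$. So for $\sigma\in T$, the set $L_\sigma=\{\tau\in S_1:\tau>\sigma\}$ is contained in $S_0$.

Choose $\varepsilon>0$ so that, for each $\sigma\in T$, the ball $\bar B(p_\sigma,\varepsilon)$ meets only cells $\ge\sigma$. For small $\delta>0$ we then have
$$S_0=S\big(\Omega\cap\bar B(o,r-\delta)\big),\qquad L_\sigma=S\big(\Omega\cap\bar B(o,r-\delta)\cap\bar B(p_\sigma,\varepsilon)\big),$$
where a ball of negative radius is empty. Only the inclusion $\subset$ in the second formula needs comment. Given $\tau\in L_\sigma$, choose $y\in\tau\cap\Omega\cap B(o,r)$. Then $(p_\sigma,y]$ lies in $\tau\cap\Omega\cap B(o,r)$ and meets $\bar B(p_\sigma,\varepsilon)$. Since $S$ is finite, one $\delta$ works for all $\tau$.

By induction, $S_0$ and all the $L_\sigma$ are good. The quotient $K(S_1)/K(S_0)$ is the direct sum, over $\sigma\in T$, of the complexes of chains beginning with $\sigma$. Up to sign, such a complex is $K(L_\sigma)\to V_\sigma$, with $V_\sigma$ in degree $0$. Its only homology is $V_\sigma/V_{L_\sigma}$, in degree $0$. Hence $K(S_1)$ has no homology in positive degrees, and there is an exact sequence
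$$0\to V_{S_0}\to H_0(K(S_1))\to\bigoplus_{\sigma\in T}V_\sigma/V_{L_\sigma}\to0 .$$

*Step 3: injectivity of $H_0(K(S_1))\to V$.* Let $v_\sigma\in V_\sigma$, for $\sigma\in T$, satisfy $\sum v_\sigma\in V_{S_0}$. We must show that each $v_\sigma$ lies in $V_{L_\sigma}$. We have
$$v_\sigma=e_\sigma v_\sigma\in\sum_{\tau\in S_1,\ \tau\neq\sigma}e_\sigma V_\tau .$$
For such a $\tau$, choose $y\in\tau\cap\Omega\cap\bar B(o,r)$. Then $y\neq p_\sigma$, so $(p_\sigma,y)\subset\Omega\cap B(o,r)$. The cell $p_\sigma*y$ therefore lies in $S_0$ and is $\geq\sigma$, so it belongs to $L_\sigma$. By (C2), $e_\sigma V_\tau\subset V_{L_\sigma}$. Thus $S_1$ is good. ∎

## 4. Coherent systems

**Definition 4.1.** A *coherent system* consists of:

* a subgroup $G'\subset G$;
* a nonempty $G'$-stable convex subcomplex $Y\subset X$ with finitely many $G'$-orbits of cells;
* a class $\xi_\sigma\in\operatorname{Irr}(U_\sigma)$ for each cell $\sigma\subset Y$.

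For all $x,y\in Y$ we require:

**(S1)** ${}^h\xi_x=\xi_{hx}$ for $h\in G'$.

**(S2)** If $g\in G$ and $\langle\xi_x,{}^g\xi_y\rangle\ne0$, then $g\in U_xG'U_y$.

**(S3)** $\langle\xi_x,\xi_y\rangle=1$.

Fix a coherent system. For any cell $\tau$ of $X$, put
$$\Xi_\tau=\{{}^g\xi_\sigma:\ \sigma\subset Y,\ g\in G,\ g\sigma=\tau\}\subset\operatorname{Irr}(U_\tau),\qquad e_\tau=\sum_{\xi\in\Xi_\tau}e_\xi .$$
The set $\Xi_\tau$ is finite, because $Y$ has finitely many $G'$-orbits of cells and $ZU_\tau$ has finite index in the stabilizer of $\tau$. So $e_\tau$ is an idempotent of $\mathcal H_{R_0}$, and $ge_\tau g^{-1}=e_{g\tau}$.

**Proposition 4.2.**

(a) *If $\sigma\le\tau$, then $e_\sigma e_\tau=e_\tau e_\sigma=e_\tau$.*

(b) *For all $x,y\in X$, we have $e_xe_y=e_{x*y}e_y$.*

*Proof.* (a) It suffices to show that for $\xi\in\Xi_\tau$, every constituent of $\xi|_{U_\sigma}$ lies in $\Xi_\sigma$. After conjugation, $\tau\subset Y$ and $\xi=\xi_\tau$. Then $\sigma\subset Y$, and $\xi_\sigma$ occurs in $\xi_\tau$ by (S3). Since $U_\sigma$ is normal in $U_\tau$, all other constituents are $U_\tau$-conjugates of $\xi_\sigma$. These lie in $\Xi_\sigma$ because $U_\tau$ fixes $\sigma$.

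(b) Let $z\in x*y$. By (a), it suffices to prove that
$$e_ze_\xi e_\zeta=e_\xi e_\zeta\qquad(\xi\in\Xi_x,\ \zeta\in\Xi_y).\tag{4.1}$$
We may assume $e_\xi e_\zeta\neq0$. Write $(x,\xi)=g(x',\xi_{x'})$ and $(y,\zeta)=k(y',\xi_{y'})$ with $x',y'\in Y$. By (2.1) and (S2), $g^{-1}k=uhv$ with $u\in U_{x'}$, $h\in G'$ and $v\in U_{y'}$. Then
$$(x,\xi)=gu\,(x',\xi_{x'}),\qquad (y,\zeta)=gu\,(hy',\xi_{hy'}).$$
After conjugation we may therefore assume that $x,y\in Y$, $\xi=\xi_x$ and $\zeta=\xi_y$. Since $Y$ is a convex subcomplex, $z\in Y$.

By Lemma 2.1 and (S3),
$$1=\sum_{\omega\in\operatorname{Irr}(U_z)}\langle\xi_x,\omega\rangle\langle\omega,\xi_y\rangle .$$
The term $\omega=\xi_z$ equals $1$, again by (S3). So every other term vanishes. By (2.1), each $\omega\ne\xi_z$ satisfies $e_\omega e_{\xi_x}=0$ or $e_\omega e_{\xi_y}=0$.

Since $U_x\subset U_z$, the idempotent $e_\omega$ commutes with $e_{\xi_x}$. Thus $e_\omega e_{\xi_x}e_{\xi_y}=0$ in both cases. Finally $e_{\xi_x}=\sum_\omega e_\omega e_{\xi_x}$, a finite sum. Hence $e_{\xi_x}e_{\xi_y}=e_{\xi_z}e_{\xi_x}e_{\xi_y}$, which gives (4.1). ∎

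For a finite convex subcomplex $\Sigma$, put $u_\Sigma=\sum_{\sigma\subset\Sigma}(-1)^{\dim\sigma}e_\sigma$.

**Lemma 4.3.** *We have $u_\Sigma e_y=e_y$ for all $y\in\Sigma$. Hence $u_\Sigma$ is an idempotent, and its image on a smooth representation $V$ is $V_\Sigma$.*

*Proof.* For a cell $\tau\subset\Sigma$, put $D_\tau=\{x\in X:x*y=\tau\}\subset\bar\tau$. By convexity these sets partition $\Sigma$.

Work in an apartment containing $\tau$ and $y$. If $y$ is not in the affine span of $\tau$, then $D_\tau$ is empty. Otherwise, write $\tau=\{f_1>0,\dots,f_n>0\}$ inside its span, where the affine functions $f_i$ correspond to the closed codimension-one faces $F_i$. Then
$$D_\tau=\bar\tau\setminus A,\qquad A=\bigcup_{f_i(y)\le0}F_i .$$
So $D_\tau$ is a union of cells, and $\sum_{\sigma\subset D_\tau}(-1)^{\dim\sigma}$ is $1$ minus the Euler characteristic of $A$.

If $y\in\tau$, then $A$ is empty. If $y\notin\tau$, move $y$ slightly away from an interior point of $\tau$. This makes $f_i(y)$ negative wherever it was $\le0$, and keeps it positive elsewhere. So $A$ is the part of $\partial\tau$ visible from an exterior point lying on none of the hyperplanes $f_i=0$. Central projection identifies $A$ with a nonempty compact convex set, so its Euler characteristic is $1$.

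By Proposition 4.2(b),
$$u_\Sigma e_y=\sum_{\tau\subset\Sigma}\Big(\sum_{\sigma\subset D_\tau}(-1)^{\dim\sigma}\Big)e_\tau e_y=e_y.\qquad∎$$

**Theorem 4.4.** *Let $V$ be a smooth representation of $G$ over an $R_0$-algebra.*

(a) *For every convex subcomplex $\Sigma$, the complex $C_\bullet(\Sigma,V)$ resolves $V_\Sigma$.*

(b) *With $\sigma$ running over representatives of the $G'$-orbits of $q$-cells of $Y$,*
$$C_q(X,V)=\bigoplus_\sigma\operatorname{c-Ind}_{G'_\sigma U_\sigma}^G\big(e_{\xi_\sigma}V\otimes\mathrm{or}_\sigma\big).$$

(c) *For $v\in V$, the vector $u_\Sigma v$ is independent of $\Sigma$ once $\Sigma$ is large. This defines a $G$-equivariant projector of $V$ onto $V_X$, natural in $V$.*

*Proof.* (a) Proposition 4.2 gives (C1) and (C2), so Theorem 3.1 applies.

(b) The module $C_q(X,V)$ is the direct sum of the $e_\xi V\otimes\mathrm{or}_\tau$, over the pairs $(\tau,\xi)$ with $\dim\tau=q$ and $\xi\in\Xi_\tau$. The group $G$ permutes these summands.

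Suppose that $g(\sigma,\xi_\sigma)=(\tau,\xi_\tau)$ with $\sigma,\tau\subset Y$. By (S2), $g\in U_\tau G'U_\sigma$. Since $U_\tau g=gU_\sigma$, this gives $g\in G'U_\sigma$. So the $G$-orbits of pairs correspond to the $G'$-orbits of cells of $Y$, and the stabilizer of $(\sigma,\xi_\sigma)$ is $G'_\sigma U_\sigma$.

(c) First work over $\mathbb C$. The functors $C_q(X,-)$ are exact, so by (a) the functor $V\mapsto V_X$ is exact. Hence the category of representations with $V=V_X$ is closed under subquotients. By Lemma 4.3, it is the category of representations generated by the image of the idempotent $u_\Delta$, where $\Delta$ is a closed chamber of $X$. A category with these two properties is a finite product of Bernstein blocks [BK2, Proposition 3.6]. So there is an idempotent $\mathbf z$ in the Bernstein centre with $\mathbf zV=V_X$ for all complex $V$. In particular $e_\sigma\mathbf z=e_\sigma$ for every cell $\sigma$.

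Let $K$ be an open pro-$p$ subgroup and $e_K$ the idempotent of its trivial character. Taking $V=\mathcal H_{\mathbb C}$, we see that $\mathbf ze_K$ lies in a finite sum of spaces $e_\sigma\mathcal H_{\mathbb C}$. If $\Sigma$ contains these cells, Lemma 4.3 gives
$$u_\Sigma e_K=u_\Sigma\mathbf ze_K=\mathbf ze_K .$$
So the element $u_\Sigma e_K\in\mathcal H_{R_0}$ is independent of large $\Sigma$.

Now let $V$ be defined over any $R_0$-algebra. Every $v\in V$ equals $e_Kv$ for some $K$, so $u_\Sigma v$ stabilizes. By Lemma 4.3 the limit is a projector onto $V_X$. It is clearly natural, and it is equivariant because $gu_\Sigma g^{-1}=u_{g\Sigma}$. ∎

## 5. Semisimple characters

From now on $G$ is of type (I) or (II). Fix a semisimple character in $\mathfrak t$, attached to a semisimple stratum $[\Lambda,n,0,\beta]$, self-dual in case (II). We allow $\beta=0$, which is the depth-zero case. Let $G'$ be the centralizer of $\beta$ in $G$.

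### 5.1. Results used from the literature

**Buildings** ([BL], [BSt], [Sk0]). The building $X$ is the set of lattice functions, taken up to translation in case (I) and self-dual in case (II). Its rational points are those given by lattice sequences. The algebra $E$ generated by $\beta$ is a product of fields, and $G'$ is a product of connected reductive groups over local fields.

The $\mathfrak o_E$-lattice functions form a subset $Y\subset X$. It is identified, affinely and $G'$-equivariantly, with the extended building of $G'$, taken modulo the line of scalar translations in case (I). Each apartment of $Y$ is a rational affine subspace of an apartment of $X$. Write $P'_y$ and $U'_y$ for the parahoric subgroup of $G'$ at $y$ and its pro-$p$ radical. Then
$$G'\cap U_y=U'_y\qquad(y\in Y).\tag{5.1}$$

In particular $Y$ is convex, $G'$ acts cocompactly on it, and (B1)–(B3) hold for $G'$ and $Y$.

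To obtain a subdivision as in §1.2, write an apartment of $Y$ as an intersection of finitely many rational hyperplanes in an apartment $\mathcal A$ of $X$. The translates of these hyperplanes under the stabilizer $N$ of $\mathcal A$ form a locally finite family. Cut the facets of $\mathcal A$ along them. An element of $G$ that maps a facet of $\mathcal A$ into $\mathcal A$ agrees on that facet with an element of $N$. So the cutting extends to a $G$-invariant subdivision of $X$. It has rational vertices, and $Y$ is a subcomplex. We fix any subdivision with these two properties.

**Characters.** At each rational point $y\in Y$, transfer gives open subgroups $U'_y\subset H^1_y\subset J^1_y\subset U_y$ and a semisimple character $\theta_y$ of $H^1_y$. They have the following properties.

**(T1)** Conjugation by $h\in G'$ carries $(H^1_y,J^1_y,\theta_y)$ to $(H^1_{hy},J^1_{hy},\theta_{hy})$. The group $J^1_y$ normalizes $(H^1_y,\theta_y)$, and $\operatorname{Ind}_{H^1_y}^{J^1_y}\theta_y$ is a multiple of one irreducible representation $\eta_y$.

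**(T2)** For rational $x,y\in Y$ and $g\in G$, we have $\langle\theta_x,{}^g\theta_y\rangle\neq0$ if and only if $g\in J^1_xG'J^1_y$.

**(T3)** $\langle\eta_y,{}^h\eta_y\rangle=1$ for all $h\in G'$.

These are the basic intertwining theorems of the theory, going back to [BK1, Chapters 3 and 5]. For $\mathrm{GL}_N(F)$ and classical groups see [St, §3], [MiSt, §2] and, for two different lattice sequences, [KS, §3 and Theorem 4.1]. For $\mathrm{GL}_m(D)$ see [Sk1, §§5–6]. For quaternionic groups see [Sk2] and [Sk3, §4]. All the groups are treated together in [HKSS, §§3–4].

By (T1), the character of $\eta_y$ is $(\dim\eta_y)\theta_y$ on $H^1_y$ and zero elsewhere, and $(\dim\eta_y)^2=[J^1_y:H^1_y]$. Hence $e_{\eta_y}=e_{\theta_y}$, and
$$\langle\eta_x,{}^g\eta_y\rangle=\frac{\dim\eta_x\,\dim\eta_y}{[J^1_x\cap{}^gJ^1_y:H^1_x\cap{}^gH^1_y]}\,\langle\theta_x,{}^g\theta_y\rangle .\tag{5.2}$$
Thus (T3) is an equality of two indices. For $\mathrm{GL}_m(D)$ it follows from the split case: the groups have the form $1+\mathfrak L$ for lattices $\mathfrak L$, and passing to an unramified splitting field $L$ replaces $\mathfrak L$ by $\mathfrak L\otimes\mathfrak o_L$, which raises both indices to the power $[L:F]$.

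**Endo-parameters** ([HKSS, Theorem 1.1]).

**(E)** Every smooth representation over an $R_0$-algebra satisfies $V=\bigoplus_{\mathfrak t}V_{\mathfrak t}$. The category of smooth $R_0$-representations with $V=V_{\mathfrak t}$ is an indecomposable direct factor of the category of all smooth $R_0$-representations.

We use (E) only to identify $V_X$ with the summand $V_{\mathfrak t}$. Exactness of the complex and Corollary B do not depend on it.

### 5.2. Semisimple characters give a coherent system

The next lemma is a two-point form of the intersection property of [BK1, §1.6]; compare [KS, §4]. We give a geometric proof that covers all our groups.

**Lemma 5.1.** *For $x,y\in Y$, we have $G'\cap U_xU_y=U'_xU'_y$.*

*Proof.* By (5.1) we may assume $x\ne y$, and only the inclusion $\subset$ needs proof. Let $h=uv\in G'$ with $u\in U_x$ and $v\in U_y$. Then $hy=uy$. By (B1), the segments $[x,y]$ and $[x,hy]=u[x,y]$ share an initial piece $[x,z]$, with $z\neq x$ as close to $x$ as we like. They have the same length, and both lie in $Y$.

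Choose apartments $\mathcal A_1\supset[x,y]$ and $\mathcal A_2\supset[x,hy]$ of $Y$. By (B3) there is $k\in P'_z\subset P'_x$ with $k\mathcal A_1=\mathcal A_2$. The segments $[x,ky]$ and $[x,hy]$ lie in $\mathcal A_2$, pass through $z$ and have the same length. So $ky=hy$.

By (B2), $k\in k_1P'_y$ for some $k_1\in U'_x$. Replacing $h$ by $k_1^{-1}h$ and $u$ by $k_1^{-1}u$, we may assume that $h$ fixes $y$. Then $u$ fixes $y$, so $u\in U_x\cap P_y$ by (B3).

Take $w\in(y,x]$ close to $y$. By (B2), $u$ and $v$ both lie in $U_w$. Hence
$$h\in G'\cap U_w=U'_w=(P'_y\cap U'_x)\,U'_y.\qquad∎$$

For rational $y\in Y$, put $\xi_y=\operatorname{Ind}_{J^1_y}^{U_y}\eta_y$.

**Proposition 5.2.** *The representation $\xi_y$ is irreducible and depends only on the facet of $X$ containing $y$. These representations form a coherent system.*

*Proof.* Mackey's formula gives
$$\langle\xi_x,{}^g\xi_y\rangle=\sum_{k\in J^1_x\backslash U_xgU_y/J^1_y}\langle\eta_x,{}^k\eta_y\rangle .\tag{5.3}$$
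By (T2) and (5.2), a term is nonzero exactly when its double coset meets $G'$. This proves (S2), and (S1) follows from (T1).

Take $g=1$ in (5.3). For $x=y$ only the trivial double coset contributes, by (5.1). So $\xi_y$ is irreducible. For general $x,y$ we get
$$m(x,y):=\langle\xi_x,\xi_y\rangle\geq1 .$$
In particular $\xi_x\cong\xi_y$ whenever $U_x=U_y$. Every cell contains a rational point, so $\xi_x$ and $m(x,y)$ are now defined for all $x,y\in Y$ and depend only on their cells. It remains to prove that $m(x,y)\le1$.

*Step 1: $m(x,hx)=1$ for rational $x$ and $h\in G'$.* Apply (5.3) with $y=x$ and $g=h$. If $k\in G'\cap U_xhU_x$, then Lemma 5.1 gives $kh^{-1}\in U'_xU'_{hx}$, so $k\in J^1_xhJ^1_x$. Only one term contributes, and it equals $1$ by (T3).

*Step 2: $m(z,y)\le m(x,y)$ for $z\in[x,y]$.* The segment $[x,z]$ passes through finitely many cells, and consecutive cells are comparable. So we may assume that the cell of one of $x,z$ is a proper face of the cell of the other.

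If the cell of $x$ is the face, then $z\in x*y$. Lemma 2.1 gives $m(x,y)\ge m(x,z)\,m(z,y)\geq m(z,y)$.

If the cell of $z$ is the face, then $U_z\subset U_x$. Moreover $\xi_z$ occurs in $\xi_x$, since $m(x,z)\geq1$. By (B4), $U_x\cap U_y=U_z\cap U_y$. So again $m(x,y)\ge m(z,y)$.

*Step 3.* Let $x,y$ be rational points, and choose an apartment of $Y$ containing both. The translations of this apartment induced by $G'$ form a lattice of full rank, consisting of rational vectors. So some $h\in G'$ translates it by a positive integer multiple of $y-x$. Then $y\in[hx,x]$, and Steps 1 and 2 give $m(y,x)\le m(hx,x)=1$. This proves (S3). ∎

### 5.3. Proof of Theorem A

Apply Theorem 4.4 to this coherent system. For a cell $\sigma\subset Y$, the formula for an induced character gives
$$e_{\xi_\sigma}=\sum_{u\in U_\sigma/J^1_\sigma}u\,e_{\theta_\sigma}u^{-1}.$$
The summands are orthogonal, by (2.1), (T2) and (5.1). Together with (T1) and the description of orbits in the proof of Theorem 4.4(b), this shows that the idempotents $e_\tau$ of §4 are those of §1.2.

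The group $G'_\sigma$ fixes the barycentre of $\sigma$, so it normalizes $J^1_\sigma$ and $\theta_\sigma$. Also $\mathbf J_\sigma\cap U_\sigma=J^1_\sigma$ by (5.1). Therefore
$$e_{\xi_\sigma}V=\bigoplus_{u\in U_\sigma/J^1_\sigma}uV^{\theta_\sigma}=\operatorname{Ind}_{\mathbf J_\sigma}^{G'_\sigma U_\sigma}V^{\theta_\sigma}.$$
Theorem 4.4 now gives parts 1 and 2, with $V_X$ in place of $V_{\mathfrak t}$.

All the $\theta_\sigma$ belong to $\mathfrak t$ by (T2), so $V_X\subset V_{\mathfrak t}$. By Theorem 4.4(c), the $R_0$-representations with $V=V_X$ form a nonzero direct factor of the category of smooth $R_0$-representations. It is contained in the factor attached to $\mathfrak t$, which is indecomposable by (E). So the two factors are equal, and $V_X=V_{\mathfrak t}$ for every $R_0$-representation. Neither side changes under restriction of scalars from $R$ to $R_0$, so the equality holds over $R$.

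For part 3, the hypothesis makes the pro-order of the compact group $\mathbf J_\sigma/Z$ invertible in $R$. By averaging, every smooth representation of $\mathbf J_\sigma$ on which $Z$ acts by $\chi$ is projective among such representations. Compact induction from an open subgroup is left adjoint to restriction, so it preserves projectives. ∎

## 6. Consequences

### 6.1. Proof of Corollary B

Let $G=\mathrm{GL}_N(F)$, and start from the simple character in a simple type $(J,\lambda)$. In the notation of [BS], $G'=G_E$ and $Y=X_E$. By [BS, (I.2.2)] we may use the barycentric subdivision of $X$. Our coefficient system is supported on $G\cdot Y=X[E]$, and the cells in this set form the barycentric subdivision of the simplicial complex $X[E]$ [BS, §V].

Let $y$ lie in the open simplex of $X_E$ attached to a hereditary order $\mathfrak B$, and put $\mathfrak A=\mathfrak A(\mathfrak B)$. Then $U_y=U^1(\mathfrak A)$. By Proposition 5.2, $\xi_y$ is the representation $\eta(\mathfrak A)$ of [BS, §III.1].

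If $gy'=y$ with $y'\in X_E$, then $g\in U(\mathfrak A)G_E$ by [BS, (I.3.1), (I.3.4)]. So $\Xi_y$ is the $U(\mathfrak A)$-orbit of $\eta(\mathfrak A)$, and
$$e_yV=\sum_{g\in U(\mathfrak A)}gV^{\eta(\mathfrak A)} .$$
This is the coefficient space defined at the end of [BS, §V].

By equivariance, invariance under subdivision and Theorem 4.4(a), the Broussous–Schneider complex on $X[E]$ resolves $V_X$ for every smooth $V$. If $V$ lies in the block of $(J,\lambda)$, then it is generated by $V^\lambda$, which is contained in the eigenspace of the simple character. So $V_X=V$. In this case the complex is [BS, (IX.1)], by [BS, (VIII.2.6)].

Its terms are sums of representations compactly induced from open subgroups that are compact modulo $Z$. They are therefore projective once a central character is fixed. ∎

### 6.2. Proof of Theorem C

(1) A regular elliptic element $\gamma$ is compact modulo $Z$ and lies in no proper parabolic subgroup. So its fixed set $X^\gamma$ is nonempty and bounded. Fix $x\in X^\gamma$ and a closed ball $B$ centred at $x$ whose interior contains $X^\gamma$.

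The spaces $e_\tau V$ are finite-dimensional. Choose a compact open subgroup $K$ that acts trivially on $\tau$ and on $e_\tau V$ for each cell $\tau$ meeting $B$. For $g\in\gamma K$ we have $X^g\cap B=X^\gamma$, and hence $X^g=X^\gamma$ by convexity. A cell is $g$-stable exactly when it meets $X^g$.

Let $f\in\mathcal H_{\mathbb C}$ be supported in $\gamma K\subset G_x$. The space $fV$ is finite-dimensional. By (B5) there is a $G_x$-stable finite convex subcomplex $\Sigma\supset B$ with $fV\subset V_\Sigma$. Then $\operatorname{tr}(f\,|\,V)=\operatorname{tr}(f\,|\,V_\Sigma)$.

The complex $C_\bullet(\Sigma,V)$ is a finite-dimensional $G_x$-equivariant resolution of $V_\Sigma$. So for every $g\in\gamma K$,
$$\operatorname{tr}(g\,|\,V_\Sigma)=\sum_{\gamma\tau=\tau}(-1)^{\dim\tau}\operatorname{tr}(\gamma\,|\,e_\tau V\otimes\mathrm{or}_\tau).$$
The right side does not depend on $g$ or $f$. So the character of $V$ equals this constant on $\gamma K$.

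By §5.3, $e_\tau V\otimes\mathrm{or}_\tau$ is the direct sum of the finitely many spaces $gM_\sigma(V)$ with $\sigma\in\mathcal F$, $g\in G/\mathbf J_\sigma$ and $g\sigma=\tau$. The element $\gamma$ permutes these summands. Only those with $g^{-1}\gamma g\in\mathbf J_\sigma$ contribute to the trace, which gives the stated formula.

(2) We argue as in [SS] and [BS, §XII.2]. Let $\chi$ be the central character of $V$, and let $V'$ be admissible with the same central character. Schur orthogonality, Frobenius reciprocity and Theorem A(3) give
$$\operatorname{tr}(f_V\,|\,V')=\sum_{\sigma\in\mathcal F}(-1)^{\dim\sigma}\dim\operatorname{Hom}_{\mathbf J_\sigma}(M_\sigma(V),V')=\sum_i(-1)^i\dim\operatorname{Ext}^i_\chi(V,V').$$
Here $\operatorname{Ext}_\chi$ is computed among smooth representations with central character $\chi$.

For $V$ in the discrete series and $V'$ irreducible tempered, $\operatorname{Ext}^i_\chi(V,V')=0$ for all $i>0$. This is a theorem of Meyer [Me]; see also [SZ, §9]. So the trace is $1$ if $V'\cong V$ and $0$ otherwise. ∎

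## References

[BCM] D. Barbasch, D. Ciubotaru, A. Moy, *An Euler–Poincaré formula for depth zero Bernstein projector*, arXiv:1610.01310.

[BK1] C. Bushnell, P. Kutzko, *The admissible dual of GL(N) via compact open subgroups*, Ann. of Math. Studies 129, 1993.

[BK2] C. Bushnell, P. Kutzko, *Smooth representations of reductive p-adic groups: structure theory via types*, Proc. London Math. Soc. 77 (1998).

[BKV] R. Bezrukavnikov, D. Kazhdan, Y. Varshavsky, *On the depth r Bernstein projector*, Selecta Math. 22 (2016).

[BL] P. Broussous, B. Lemaire, *Building of GL(m,D) and centralizers*, Transform. Groups 7 (2002).

[BS] P. Broussous, P. Schneider, *Simple characters and coefficient systems on the building*, arXiv:1402.2501 (whose numbering is used here). Published as *Type theory and coefficient systems on the building*, Bull. Soc. Math. France 145 (2017), 97–159.

[BSt] P. Broussous, S. Stevens, *Buildings of classical groups and centralizers of Lie algebra elements*, J. Lie Theory 19 (2009).

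[DF] J.-F. Dat, J. Fintzen, *Parametrization and reduction to depth zero of $\overline{\mathbb Z}[1/p]$-blocks of tame p-adic groups*, arXiv:2602.12333.

[HKSS] D. Helm, R. Kurinczuk, D. Skodlerack, S. Stevens, *Block decompositions for p-adic classical groups and their inner forms*, arXiv:2405.13713. Companion paper: *Cuspidal endo-support and strong beta extensions*, arXiv:2604.01781.

[KP] T. Kaletha, G. Prasad, *Bruhat–Tits theory: a new approach*, Cambridge University Press, 2023.

[KS] R. Kurinczuk, S. Stevens, *Cuspidal ℓ-modular representations of p-adic classical groups*, J. reine angew. Math. 764 (2020); arXiv:1509.02212.

[Me] R. Meyer, *Homological algebra for Schwartz algebras of reductive p-adic groups*, in Noncommutative geometry and number theory, Vieweg, 2006.

[MiSt] M. Miyauchi, S. Stevens, *Semisimple types for p-adic classical groups*, Math. Ann. 358 (2014).

[MoS] A. Moy, G. Savin, *Euler–Poincaré formulae for positive depth Bernstein projectors*, arXiv:2006.14648.

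[MS] R. Meyer, M. Solleveld, *Resolutions for representations of reductive p-adic groups via their buildings*, J. reine angew. Math. 647 (2010).

[N] J. Navarro, *Acyclicity of Broussous–Schneider coefficient systems*, arXiv:2504.11640.

[Sk0] D. Skodlerack, *The centralizer of a classical group and Bruhat–Tits buildings*, Ann. Inst. Fourier 63 (2013).

[Sk1] D. Skodlerack, *Semisimple characters for inner forms I: $\mathrm{GL}_m(D)$*, arXiv:1703.04904.

[Sk2] D. Skodlerack, *Semisimple characters for inner forms II: Quaternionic inner forms of classical groups*, arXiv:1801.00265.

[Sk3] D. Skodlerack, *Cuspidal irreducible complex or l-modular representations of quaternionic forms of p-adic classical groups for odd p*, arXiv:1907.02922.

[SS] P. Schneider, U. Stuhler, *Representation theory and sheaves on the Bruhat–Tits building*, Publ. Math. IHÉS 85 (1997).

[St] S. Stevens, *Semisimple characters for p-adic classical groups*, Duke Math. J. 127 (2005).

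[SZ] P. Schneider, E.-W. Zink, *The algebraic theory of tempered representations of p-adic groups, Part II: Projective generators*, Geom. Funct. Anal. 17 (2007).
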